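# Counting Patches with Arbitrary Face Lengths and Vertex Degrees in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *patch* is a connected plane multigraph whose outer face is bounded by a cycle, and its *boundary code* lists the degrees along this cycle. We show that the patches of a given size with a given boundary code can be counted in polynomial time, with arbitrary weights on both the lengths of the inner faces and the degrees of the inner vertices. The same holds on every fixed orientable surface. Patches with prescribed sets of face lengths and degrees can also be sampled uniformly and listed with polynomial delay. In particular, fullerene patches with at most five 5-faces can be counted in time polynomial in the boundary length, which answers a question of Bonsma and Breuer. This remains true when any number of longer faces is allowed. The algorithm rests on an identity that exchanges two adjacent letters of the boundary.

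## 1 Introduction

In this paper we study the number of ways in which a hole with a given boundary can be filled with polygons. The question comes from the enumeration of carbon molecules. A *fullerene patch* is a 2-connected plane graph whose inner faces are pentagons and hexagons, and whose vertices have degree 3, except that degree 2 is also permitted on the boundary. Finding, counting or generating the fullerene patches with given boundary degrees is known as the *PentHex Puzzle*. Other applications need other faces. Heptagons occur in defective graphene and in junctions of nanotubes, and in geometry processing one fills a given boundary with quadrangles using few irregular vertices [17].

We treat all face lengths and degrees at once. A *patch* is a connected plane multigraph whose outer face is bounded by a cycle. Its *boundary code* is the sequence $S=d_0,\ldots,d_{n-1}$ of degrees along this cycle. Its *size* is the sum of the lengths of its inner faces, which is at most twice the number of edges. Given numbers $s_1,s_2,\ldots$ and $t_1,t_2,\ldots$, the *weight* of a patch is the product of a factor $s_k$ for every inner face of length $k$ and a factor $t_k$ for every inner vertex of degree $k$. Precise conventions are given in Section 2.

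WEIGHTED PATCH COUNT
INSTANCE: A sequence $S$, an integer $m$, and integers $s_1,\ldots,s_m,t_1,\ldots,t_m$.
QUESTION: What is the total weight of the patches of size $m$ with boundary code $S$?

The size belongs to the instance because a code may have infinitely many solutions, even among fullerene patches.

Polynomial time algorithms were known for patches that are flat or nearly flat. Even when all faces are hexagons, a code may have several solutions [13]. Bonsma and Breuer [3] count these in time $O(n^3)$. This problem is closely related to that of filling a plane curve with an immersed disc [2, 16]. For fullerene patches with $f_5\le 5$ pentagons, Brinkmann and Coppens [7] generate all solutions by branching, and Bonsma and Breuer [4] decide in time $O(n^{3f_5+3})$ whether there is one. They ask whether these solutions can be counted in polynomial time [4, Question 2].

In enumerative combinatorics and physics, maps with weights on both face lengths and vertex degrees are called *dually weighted*. Di Francesco and Itzykson [10] express their generating function as a sum of characters. Kazakov, Staudacher and Wynter [15] analyze its planar limit by a saddle point method, which also gives access to three special families of boundaries, each described by its length alone [14]. Carroll, Ortiz and Taylor [9] give an equation in non-commuting variables for discs with general boundaries, but it has one unknown for every boundary word. We are not aware of an earlier polynomial time method for general boundaries and weights. Our main result is the following.

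**Theorem 1** *WEIGHTED PATCH COUNT can be solved in polynomial time. For all fixed $g$ and $h$, the same holds for patches on the orientable surface of genus $g$ with $h$ boundary cycles, each with a prescribed boundary code.*

This has the following consequences.

- Fullerene patches with a given boundary code and a given number $f_6$ of hexagons can be counted in time polynomial in $n+f_6$. The number of pentagons is unrestricted and does not enter the exponent (Corollary 12).
- With at most five pentagons, all solutions can be counted in time polynomial in $n$ alone. This answers the question from [4], and any number of faces of length 7 or more may be allowed as well (Corollaries 12 and 13).
- For any sets of permitted face lengths and inner degrees, the solutions of a given size can be sampled uniformly and listed with polynomial delay. If these sets have bounded cardinality, the exact number of faces and vertices of each kind may be prescribed (Corollary 9). This includes rooted maps on closed surfaces, such as triangulations of the sphere with bounded degrees.

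A general patch may contain bridges, loops or parallel edges, as is customary in map enumeration. We show that these cannot occur in the first two applications.

*Algorithmic techniques* The algorithms of [3, 4] map a patch to the hexagonal lattice, after cutting out each 5-face in one of polynomially many ways. This cannot be afforded when there are many non-hexagonal faces, and we use no lattice at all.

We write the boundary as a word in two letters, $e$ for a boundary edge and $x$ for the end of an inner edge. Cutting along one inner edge gives a recurrence of the kind introduced by Tutte [18], which on its own leads to exponentially many words. The new step is to apply it on the two sides of one boundary edge and subtract. The most complicated terms cancel, and the remaining identity lets us replace $xe$ by $ex$. If we use this identity to sort the word from left to right, then all correction terms stay in a family of polynomially many words. The exchange requires division by $t_1$, the weight of an inner vertex of degree 1. We therefore admit such vertices during the computation, and remove them at the end by interpolation.

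The idea of reducing arbitrary boundary words to simple ones has a precedent in the work of Eynard and Orantin on the two-matrix model [11] (see also [6]), where the faces are two-colored and the vertex degrees are not controlled. Our identity can also be read as cutting an edge and gluing it back in a shifted position, in the spirit of Bettinelli's slit-slide-sew bijections [1].

Section 2 contains definitions, Section 3 the algorithm and its applications, and Section 4 limitations and open questions. The proofs of starred statements are in the appendix.

## 2 Preliminaries

A loop contributes two to the degree of its vertex, and a bridge contributes two to the length of its face. Cycles of length 1 and 2 are allowed. The cycle bounding the outer face of a patch is its *boundary*. The vertices and edges not on it, and the bounded faces, are *inner*. It is convenient to view a patch as an oriented disc, obtained from polygons by gluing some of their sides in pairs. The size is then the total number of sides.

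*Words* are over the alphabet $\{e,x\}$, and $|w|$ is the length of $w$. A *factor* is a contiguous, possibly empty, subword. The notation $\sum_{w=uxv}$ denotes a sum over all occurrences of $x$ in $w$, where $u$ and $v$ are the parts before and after that occurrence.

Walk clockwise around a patch, just inside its boundary. Write $e$ when passing along a boundary edge and $x$ when crossing an inner edge. A *solution* to a word $w$ is a patch together with a choice of first letter for which this walk spells $w$. Two solutions are the same if an orientation-preserving isomorphism of plane multigraphs maps one to the other and respects the first letter. So the patches with boundary code $S=d_0,\ldots,d_{n-1}$, counted with labeled boundary as in [3, 4], are the solutions to
$$w(S)=x^{d_0-2}e\,x^{d_1-2}e\cdots x^{d_{n-1}-2}e .$$

We also allow the boundary to shrink to a point. A solution to $x^a$, for $a\ge1$, is a connected multigraph embedded in the oriented sphere, with a marked vertex of degree $a$ and a chosen first edge end at this vertex. All faces, all edges and all unmarked vertices count as inner.

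For a nonempty word $w$, let $Q_m(w)$ be the total weight of its solutions of size $m$. This is a polynomial in the $s_k$ and $t_k$ with nonnegative integer coefficients. Put
$$Q(w)=\sum_{m\ge0}Q_m(w)\,z^m .$$

**Proposition 2** *The following hold.*

*(i) $Q(uv)=Q(vu)$ whenever $uv$ is nonempty.*

*(ii) $Q_m(w)=0$ if $|w|>m$.*

*(iii) $Q(e^j)=s_jz^j$ for $j\ge1$.*

*(iv) $Q_m(w)$ involves only $s_1,\ldots,s_m$ and $t_1,\ldots,t_m$, and has degree at most $m$ in each of these two sets of variables. Its coefficients sum to at most $m\,2^m\,m!$.*

**Proof:** Moving the first letter gives (i). The size is the number of boundary edges plus twice the number of inner edges, and every inner edge contributes at most two letters, which gives (ii). By connectivity, a solution to $e^j$ is a single polygon, which gives (iii). The polygons of a solution of size $m$ have $m$ corners in total. This bounds the number of faces, the number of inner vertices, and their lengths and degrees. Finally, a solution is determined by a list of polygon lengths with sum $m$, an involution on the $m$ sides, and a first letter. □

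By (ii), every infinite sum below contributes only finitely many terms to each power of $z$.

## 3 The Algorithm

To *cut* an inner edge is to undo the gluing of its two sides, which become boundary edges. This changes neither the inner faces nor the size.

**Lemma 3** *For every word $w$, possibly empty,*
$$Q(xw)=\sum_{k\ge1}t_k\,Q(ex^{k-1}ew)+\sum_{w=uxv}Q(eu)\,Q(ev).\tag{1}$$

**Proof:** In a solution to $xw$, cut the inner edge that belongs to the first letter. We distinguish two cases according to the other end of this edge.

Suppose the other end is at an inner vertex of degree $k$. The result is then a single disc. Its boundary walk follows one side of the cut, crosses the remaining $k-1$ edge ends at that vertex, returns along the other side, and continues with $w$. So we obtain a solution to $ex^{k-1}ew$. The vertex is no longer inner, so the weight loses a factor $t_k$. Conversely, in any solution to $ex^{k-1}ew$ the two displayed boundary edges are consecutive. Folding them together creates an inner vertex of degree $k$ and a solution to $xw$.

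Otherwise the other end is an occurrence of $x$ in $w$, say $w=uxv$. The edge is then a chord or a loop at the boundary, and cutting it gives two discs. These are solutions to $eu$ and $ev$, where the first letters are the two new boundary edges. Their sizes add and their weights multiply. Conversely, gluing the first edges of any solutions to $eu$ and $ev$, compatibly with the orientations, gives a solution to $xuxv$.

In both cases, if $w$ contains no $e$, then the gluing uses up all boundary edges and gives a sphere with a marked vertex, as our convention requires. Cutting and gluing are mutually inverse, so (1) follows. □

The next lemma is the key to the algorithm.

**Lemma 4** *For every word $w$, possibly empty,*
$$\sum_{k\ge1}t_k\bigl(Q(x^kew)-Q(ex^kw)\bigr)=\sum_{w=uxv}\bigl(Q(xu)\,Q(ev)-Q(eu)\,Q(xv)\bigr).\tag{2}$$

**Proof:** We rotate words freely, using Proposition 2(i). Put $T(u)=\sum_k t_k\,Q(ex^{k-1}eu)$ and
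$$X=\sum_{k,l\ge1}t_kt_l\,Q(ex^{l-1}ex^{k-1}ew),\qquad Y=\sum_{k\ge2}t_k\sum_{i+j=k-2}Q(ex^i)\,Q(ex^jew),$$
where $i,j\ge0$.

Apply (1) to $x^kew=x\cdot x^{k-1}ew$, multiply by $t_k$, and sum over $k$. The first sum of (1) contributes $X$. In the second sum, the occurrences of $x$ in $x^{k-1}$ contribute $Y$, and the others lie in $w$. Hence
$$\sum_k t_k\,Q(x^kew)=X+Y+\sum_{w=uxv}T(u)\,Q(ev).\tag{3}$$

Now do the same with $x\cdot wex^{k-1}$, which is a rotation of $ex^kw$. The first sum of (1) contains the words $ex^{l-1}ewex^{k-1}$. These are rotations of $ex^{k-1}ex^{l-1}ew$, so they again contribute $X$. The occurrences of $x$ in $x^{k-1}$ give the products $Q(ewex^j)Q(ex^i)$, which again contribute $Y$. An occurrence $w=uxv$ gives $Q(eu)Q(evex^{k-1})$. Hence
$$\sum_k t_k\,Q(ex^kw)=X+Y+\sum_{w=uxv}Q(eu)\,T(v).\tag{4}$$

Subtract (4) from (3), so that $X$ and $Y$ cancel. By (1),
$$T(u)=Q(xu)-\sum_{u=u'xu''}Q(eu')\,Q(eu''),\tag{5}$$
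and likewise for $T(v)$. Substituting these produces the sum $\sum_{w=u_1xu_2xu_3}Q(eu_1)Q(eu_2)Q(eu_3)$ once with each sign. What remains is (2). □

A word is *sorted* if it has no factor $xe$, that is, if it has the form $e^jx^a$ with $j,a\ge0$. An *inversion* of a word is a pair consisting of an $x$ and a later $e$. To every nonempty word $W$ we assign one of three rules.

*Rule I.* If $W=e^j$, then $Q(W)=s_jz^j$.

*Rule II.* If $W=e^jx^a$ with $a\ge1$, then (1) with $w=x^{a-1}e^j$ gives
$$Q(W)=\sum_{k\ge1}t_k\,Q(e^{j+1}x^{k-1}ex^{a-1})+\sum_{i=0}^{a-2}Q(ex^i)\,Q(e^{j+1}x^{a-2-i}).$$

*Rule III.* If $W$ is not sorted, write $W=p\,xe\,r$, where the displayed $xe$ is the leftmost one. Then (2) with $w=rp$ gives
$$\begin{aligned}
t_1\,Q(W)={}&t_1\,Q(pexr)+\sum_{k\ge2}t_k\bigl(Q(pex^kr)-Q(px^ker)\bigr)\\
&+\sum_{r=r'xr''}\bigl(Q(xr')\,Q(per'')-Q(er')\,Q(pxr'')\bigr)\\
&+\sum_{p=p'xp''}\bigl(Q(p'xr)\,Q(ep'')-Q(p'er)\,Q(xp'')\bigr).
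\end{aligned}$$

For example, take $W=xexe$ and the coefficient of $z^4$. Rule III reads
$$t_1Q_4(xexe)=t_1Q_4(exxe)+Q_2(x)Q_2(ee)-Q_1(e)Q_3(xe)=t_1s_1s_3+t_1s_2^2-t_1s_1s_3 .$$
So $Q_4(xexe)=s_2^2$, which is the weight of a 2-cycle with one chord.

We now show that these rules terminate, and that they reach only polynomially many words.

**Proposition 5** *Let $t_1\ne0$. The rule for $W$ expresses $Q_\mu(W)$ in terms of values $Q_{\mu'}(W')$, each of which satisfies one of the following:*

*(a) $\mu'<\mu$;*

*(b) $\mu'=\mu$ and $|W'|>|W|$;*

*(c) $\mu'=\mu$, $|W'|=|W|$, and $W'$ has fewer inversions than $W$.*

**Proof:** By Proposition 2(ii), no series $Q(W')$ has a constant term. So the coefficient of $z^\mu$ in a product of two of them involves only values of type (a). The term $Q(pexr)$ in Rule III is of type (c). All other terms are of type (b). □

Fix the input word $w_0$, and let $\ell=|w_0|$. A *tail* is a word $x^bv$, where $b\ge0$ and $v$ is a factor of $w_0$. Every factor of a tail is a tail, and so is $x^kr$ for every tail $r$. A word is *admissible* if it can be written as
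$$(\text{sorted word})\cdot(\text{one letter})\cdot(\text{tail}).$$
In particular, $w_0$ and all nonempty sorted words are admissible.

**Lemma 6** *There are $O(\ell^2m^3)$ admissible words of length at most $m$. If $W$ is admissible, then so is every word that occurs in the rule for $W$.*

**Proof:** There are $O(m^2)$ choices for the sorted word, two for the letter, and $O(\ell^2m)$ for the tail.

Every word in Rule II is either sorted or equal to $(e^{j+1}x^{k-1})\cdot e\cdot x^{a-1}$, and so is admissible.

For Rule III, let $W=p_0\,y_0\,r_0$ with $p_0$ sorted, $y_0$ a letter and $r_0$ a tail. Since $p_0$ has no factor $xe$, the $e$ of the leftmost $xe$ does not lie in $p_0$. Hence $r$ is a suffix of $r_0$, and therefore $r$, $r'$, $r''$ and $x^kr$ are tails. By the choice of the leftmost $xe$, the word $px$ is sorted. Hence $p$, $p'$ and $px^k$ are sorted, and $p''$ is a power of $x$ and thus a tail. The words in Rule III have the forms
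$$p\cdot e\cdot(x^kr),\quad(px^k)\cdot e\cdot r,\quad y\cdot r',\quad p\cdot y\cdot r'',\quad p'\cdot y\cdot r,\quad y\cdot p''$$
with $y\in\{e,x\}$. All of them are admissible. □

Algorithm 1:

INPUT: A word $w_0$, an integer $m\ge|w_0|\ge1$, and integer weights $s_k,t_k$ for $1\le k\le m$.
OUTPUT: The values $Q_1(w_0),\ldots,Q_m(w_0)$.

1. **for** $\tau=1,\ldots,m+1$:
2. &emsp;**for** $\mu=1,\ldots,m$:
3. &emsp;&emsp;**for** all admissible $W$ with $|W|\le\mu$, by decreasing length, and for equal length by increasing number of inversions:
4. &emsp;&emsp;&emsp;Compute and store $Q_\mu(W)$ by the rule for $W$, with $\tau$ in place of $t_1$.
5. **for** $\mu=1,\ldots,m$:
6. &emsp;Interpolate the $m+1$ values of $Q_\mu(w_0)$ by a polynomial in $\tau$, and output its value at $t_1$.

Here every value $Q_{\mu}(W)$ with $|W|>\mu$ is read as zero.

**Theorem 7** *Algorithm 1 is correct and runs in polynomial time. If every weight has at most $\beta$ bits, it performs $O(\ell^2m^7)$ arithmetic operations on integers with $O(m(\beta+\log m))$ bits.*

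**Proof:** By Proposition 5 and Lemma 6, every value needed in Line 4 has either been stored already or vanishes by Proposition 2(ii). So by induction all stored values are correct. In particular they are integers, and the division by $\tau$ in Rule III is exact. By Proposition 2(iv), $Q_\mu(w_0)$ has degree at most $m$ in $t_1$. Hence Line 6 is correct for every $t_1$, including $t_1=0$.

By Lemma 6, Line 4 is executed $O(\ell^2m^5)$ times. Only indices $k\le m$ matter, so each rule has $O(m)$ terms. A coefficient of a product takes $O(m)$ operations, so Line 4 takes $O(m^2)$ operations. Interpolation by finite differences takes $O(m^3)$ operations in total. The bound on the number of bits follows from Proposition 2(iv). Listing, ordering and looking up the admissible words also takes polynomial time. □

Taking $w_0=w(S)$ proves the first statement of Theorem 1. (If $|w(S)|>m$, the answer is zero.)

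We turn to other surfaces. Let $w_1\mid\cdots\mid w_h$ be a list of nonempty words. A *solution of genus $g$* is a connected oriented surface of genus $g$, glued from polygons, with $h$ labeled boundaries. Each boundary has a chosen first letter, and boundary $i$ spells $w_i$ when it is followed with the surface on the right. As before, a word without $e$ stands for a marked vertex. Marked vertices are distinct and do not lie on boundary cycles. Let $Q^g(w_1\mid\cdots\mid w_h)$ be the generating series of these solutions.

Cutting an edge may now also join two boundaries, destroy a handle, or separate two nontrivial parts. Each of these lowers $2g+h$, so the new terms can be computed by induction. This gives the second statement of Theorem 1.

**Theorem 8** (\*) *For fixed $g$ and $h$, the coefficient of $z^m$ in $Q^g(w_1\mid\cdots\mid w_h)$ can be evaluated at given integer weights in polynomial time, using $m^{O(g+h)}$ arithmetic operations.*

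Rooted maps on the closed surface of genus $g$ are included, since their generating series is $\sum_a t_a\,Q^g(x^a)$.

Since we can count the solutions to *every* word, we can follow the cutting bijection and know in advance how many solutions lie in each branch. The *profile* of a solution records its number of inner faces of each length and its number of inner vertices of each degree.

**Corollary 9** (\*) *Fix $g$, $h$ and $c$. Given a list of $h$ words and a size $m$, let $\mathcal C$ be the set of solutions of genus $g$ and size $m$ that satisfy a given condition of one of the following forms:*

*(a) all inner face lengths lie in a set $L$, and all inner degrees lie in a set $K$;*

*(b) the profile equals a given profile with at most $c$ nonzero entries.*

*Then $|\mathcal C|$ can be computed in time polynomial in $m$. Moreover, $\mathcal C$ has an ordering whose $i$-th element can be constructed from $i$ in time polynomial in $m$. Hence $\mathcal C$ can be listed without repetition with polynomial delay and, if nonempty, sampled uniformly in expected polynomial time.*

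Finally we return to the patches of chemistry. A patch is *cubic* if its inner vertices have degree 3 and its boundary vertices have degree 2 or 3. Let $f_k$ be its number of inner faces of length $k$, and $n_i$ its number of boundary vertices of degree $i$. Euler's formula gives
$$\sum_k(6-k)f_k=6-n_2+n_3 .\tag{6}$$
Write $\omega=3f_3+2f_4+f_5$. If no face is shorter than 5, this is the number of pentagons.

**Lemma 10** (\*) *Let $G$ be a cubic patch in which the boundary and all inner faces have length at least 3. If no inner face is longer than 6, or if $\omega\le6$, then $G$ is simple and 2-connected.*

For fullerene patches, a sharp form of the next bound is given in [5].

**Lemma 11** (\*) *A cubic patch with boundary length $n$, no inner face shorter than 3, and $\omega\le5$ has size at most $4n^2$.*

**Corollary 12** *Let $S$ be a sequence of $n\ge3$ twos and threes, and let $f_5=6-n_2+n_3$. The fullerene patches with boundary code $S$ and $f_6$ hexagons can be counted in time polynomial in $n+f_6$. If $f_5\le5$, all fullerene patches with boundary code $S$ can be counted in time polynomial in $n$, using $O(n^{16})$ arithmetic operations.*

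**Proof:** Set $s_5=s_6=t_3=1$ and all other weights to zero. By Lemma 10, the solutions of nonzero weight are exactly the fullerene patches. Apply Theorem 7 with $\ell\le2n$. For the first statement take $m=5f_5+6f_6$, and note that $f_5\le n+6$. For the second take $m=4n^2$ and add the outputs, which suffices by Lemma 11. □

The completions of a fullerene patch to a fullerene graph correspond to the solutions of the complementary code [4]. So the completions of any fullerene patch to a fullerene graph on $N$ vertices can be counted in time polynomial in $N$.

**Corollary 13** *Given a sequence $S$ of $n\ge3$ twos and threes and a set $L\subseteq\{3,\ldots,4n^2\}$, the simple 2-connected cubic patches with boundary code $S$, inner face lengths in $L$, and $\omega\le5$ can be counted in time polynomial in $n$.*

**Proof:** Set $t_3=1$, set $s_k=y^{\max(6-k,\,0)}$ for $k\in L$, and set all other weights to zero. Then $\sum_{\mu\le4n^2}Q_\mu(w(S))$ is a polynomial in $y$ of degree $O(n^2)$, in which the exponent of $y$ records $\omega$. Find it by Theorem 7 and interpolation. By Lemmas 10 and 11, the required number is the sum of its coefficients of $y^0,\ldots,y^5$. □

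By Lemma 11, the upper limit on the elements of $L$ is no restriction.

## 4 Discussion

We have shown that patches of a given size with a given boundary can be counted in polynomial time, whatever face lengths and degrees are permitted. Weights also allow optimization. For instance, give weight $y$ to every non-hexagonal face of a cubic patch, or to every inner vertex of degree other than 4 in a quadrangulation. Interpolating in $y$ then yields the least number of defects with which a given hole can be filled at a given size. We have not tried to optimize the exponents.

The running time is polynomial in the size $m$, and we obtain time polynomial in $n$ only when the size is polynomially bounded, as in Lemma 11. We do not address the size of a smallest fullerene patch with $f_5\ge6$, which is closely related to Conjecture 1 of [4]. By Corollary 12, any polynomial bound on it gives a polynomial time decision algorithm for all $f_5$ at once.

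Theorem 1 does not extend to surfaces that are part of the input, unless P = NP.

**Proposition 14** (\*) *If the number $h$ of boundaries is part of the input, it is NP-hard to decide whether a solution of size $m$ and nonzero weight exists, even for genus 0 and weights in $\{0,1\}$.*

**Question 1** *Is the counting problem of Theorem 8 fixed parameter tractable with respect to $g+h$?*

A cubic patch that has both long faces and many pentagons may contain a bridge, and our counts include such patches. Excluding bridges adds terms to (1), and we do not know a polynomial family of words that is closed under the resulting rules.

**Question 2** *Can the 2-connected, or the 3-connected, cubic plane graphs with a given number of faces of each length be counted in polynomial time, when the lengths are bounded by a constant?*

## A Omitted Proofs

**Proof of Theorem 8:** We use induction on $\kappa=2g+h$. The case $\kappa=1$ is Theorem 7, so let $\kappa\ge2$. We may assume that the words have total length at most $m$, since otherwise the answer is zero. Parts (i), (ii) and (iv) of Proposition 2 carry over, with $m^h$ choices for the first letters.

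Let $R=w_2\mid\cdots\mid w_h$. Cutting the edge of the first letter gives
$$\begin{aligned}
Q^g(xw\mid R)={}&\sum_{k\ge1}t_k\,Q^g(ex^{k-1}ew\mid R)+\sum_{i=2}^h\ \sum_{w_i=uxv}Q^g(evuew\mid R\setminus w_i)\\
&+\sum_{w=uxv}\Bigl(Q^{g-1}(eu\mid ev\mid R)+\sum_{\substack{g_1+g_2=g\\R_1\sqcup R_2=R}}Q^{g_1}(eu\mid R_1)\,Q^{g_2}(ev\mid R_2)\Bigr).
\end{aligned}\tag{7}$$
Here $Q^{-1}=0$, and the last sum distributes the labeled entries of $R$ over two lists. The four terms correspond to the following cases:

- the other end of the edge is at an inner vertex;
- it lies on boundary $i\ge2$, so that the cut joins two boundaries;
- it lies on the first boundary, and the cut does not separate the surface;
- it lies on the first boundary, and the cut separates the surface.

In each case, gluing the two displayed edges $e$ is the inverse operation, as in Lemma 3.

Write $F(w)=Q^g(w\mid R)$. The terms of the last sum with $(g_1,R_1)=(0,\emptyset)$ or $(g_2,R_2)=(0,\emptyset)$ are $Q(eu)F(ev)$ and $F(eu)Q(ev)$. So (7) has the form
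$$F(xw)=\sum_k t_k\,F(ex^{k-1}ew)+\sum_{w=uxv}\bigl(Q(eu)F(ev)+F(eu)Q(ev)\bigr)+H(w),$$
where $H(w)$ collects all other terms. Every series occurring in $H(w)$ has parameter less than $\kappa$. Indeed, the second and third terms of (7) have parameter $\kappa-1$. In each remaining product, the two parameters are at least 2 and sum to $\kappa+1$.

Let $\varepsilon$ be a formal symbol with $\varepsilon^2=0$, and put $P=Q+\varepsilon F$. Then $P$ is invariant under rotation, and it satisfies (1) with the additional term $\varepsilon H(w)$ on the right. Repeat the proof of Lemma 4 for $P$. The right-hand sides of (3), (4) and (5) gain the terms
$$\varepsilon\sum_k t_k\,H(x^{k-1}ew),\qquad\varepsilon\sum_k t_k\,H(wex^{k-1}),\qquad-\varepsilon H(u),$$
respectively. Since $\varepsilon P=\varepsilon Q$, it follows that $P$ satisfies (2) with the additional term $\varepsilon H'(w)$ on the right, where
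$$H'(w)=\sum_k t_k\bigl(H(x^{k-1}ew)-H(wex^{k-1})\bigr)-\sum_{w=uxv}\bigl(H(u)Q(ev)-Q(eu)H(v)\bigr).$$
Moreover $F(e^j)=0$, since a connected surface with a boundary $e^j$ is a single polygon, whereas $\kappa\ge2$.

So $P$ satisfies Rule I, Rule II with $\varepsilon H(x^{a-1}e^j)$ added on the right, and Rule III with $\varepsilon H'(rp)$ added on the right. The added terms do not involve $F$. We can therefore run Algorithm 1 for $P$ and $w_0=w_1$ over $\mathbb Z[\varepsilon]/(\varepsilon^2)$, and obtain the coefficients of the added terms from the induction hypothesis. The coefficient of $\varepsilon$ in the output is the answer.

This takes $O(m^C)$ arithmetic operations and recursive calls, where $C$ is an absolute constant and the implied constant depends on $g$ and $h$. Each call has size at most $m$ and parameter less than $\kappa$. The total is therefore $m^{O(\kappa)}$ operations, on integers of polynomial length. □

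**Proof of Corollary 9:** In case (a), set $s_k=1$ for $k\in L$, $t_k=1$ for $k\in K$, and all other weights to zero. In case (b), $|\mathcal C|$ is the coefficient of a monomial in at most $c$ of the variables. Set the other variables to zero, and find the resulting polynomial by interpolation from at most $(m+1)^c$ evaluations. In both cases Theorem 8 applies.

We construct the $i$-th element recursively. If the first word has no $x$, then $\mathcal C$ is empty or consists of one polygon. Otherwise rotate that word so that it starts with $x$. The bijection behind (7), which for discs is that of Lemma 3, divides $\mathcal C$ into parts. Where the cut separates the surface, we divide further by the size of the first piece in case (a), and by its profile in case (b). This gives polynomially many parts. Each is in bijection with a set of the same kind as $\mathcal C$, or with a product of two such sets, and neither $2g+h$ nor $c$ increases.

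Compute the cardinalities of the parts, list the parts in a fixed order, and find the part containing position $i$ and the position within it. For a product, split this position into two by division with remainder. Construct the pieces recursively and glue them. Each step accounts for one inner edge of the solution, so there are at most $m/2$ steps in total. □

**Proof of Lemma 10:** We use the following standard fact. A connected bridgeless plane multigraph with all degrees 2 or 3 is either a single loop, or has neither loops nor cut vertices. In both cases all its faces are bounded by cycles.

Suppose $G$ has a bridge. Deleting it leaves a component $G'$ that contains the boundary, and another component $B$. Choose the bridge so that $B$ is minimal. Then $B$ is bridgeless. The end $v$ of the bridge in $B$ has degree 2 in $B$, and all other vertices of $B$ have degree 3. Since $G'$ lies in the outer face of $B$, the graph $B$ is a cubic patch with $v$ on its boundary, and its inner faces are inner faces of $G$.

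Let $a$ be the boundary length of $B$. If $a=1$, then $B$ is a loop enclosing a face of length 1. If $a=2$, then the third edge at the boundary vertex other than $v$ is a bridge of $B$. Hence $a\ge3$. By (6), the inner faces of $B$ satisfy
$$\sum_k(6-k)f_k(B)=6-1+(a-1)\ge7 ,$$
so $G$ has $\omega\ge7$.

The face of $G$ containing the bridge has length $a+2+b$, where $b$ is the length of a facial walk of $G'$ through the other end of the bridge. That end has degree 2 in $G'$. So $b=1$ would force $G'$ to be a single loop, whereas the boundary has length at least 3. Hence $b\ge2$, and this face has length at least 7. Both alternatives of the hypothesis fail, a contradiction.

So $G$ is bridgeless. As it has at least three vertices, it is loopless and 2-connected. Suppose two parallel edges form a cycle $C$. Then exactly two edges join $C$ to the rest of $G$. If they lay on different sides of $C$, both would be bridges. So one side of $C$ is a face of length 2, inner or outer, which is excluded. □

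**Proof of Lemma 11:** We use Alexandrov's isoperimetric inequality [8, §2.2]. Consider a piecewise Euclidean closed disc with area $A$ and perimeter $\lambda$. Let $\Omega$ be the sum of $\max(2\pi-\theta,0)$ over the total angles $\theta$ at its interior vertices. Then $\lambda^2\ge2(2\pi-\Omega)A$.

Let $G$ be the patch. By (6) and $\omega\le5$ we have $n_2\ge1$. Add a vertex in the outer face, join it to all vertices of degree 2, and take the plane dual. The dual has a triangular face for each vertex of $G$, and one further face, which is bounded by a cycle of length $n_2$. Remove that face, and make every triangle equilateral with unit sides.

The result is a disc with perimeter $n_2\le n$ and area $\frac{\sqrt3}{4}|V(G)|$. Its interior vertices correspond to the inner faces of $G$, and a face of length $k$ gives total angle $k\pi/3$. So $\Omega=\omega\pi/3\le5\pi/3$, and
$$n^2\ge\frac{2\pi}{3}\cdot\frac{\sqrt3}{4}\,|V(G)|\ge\frac34\,|V(G)| .$$
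The size of $G$ is at most $2|E(G)|\le3|V(G)|\le4n^2$. □

**Proof of Proposition 14:** We reduce from 3-PARTITION, which is NP-hard for numbers given in unary [12]. The input consists of integers $a_1,\ldots,a_{3q}$ strictly between $B/4$ and $B/2$, with sum $qB$. The question is whether they can be partitioned into sets of sum $B$, which are necessarily triples.

Let $N=8q$. Take one boundary $ex^{5q-2}$ and, for each $i$, a boundary $xe^{Na_i}$. Set all $t_k=0$. Set $s_k=1$ if $NB\le k<NB+N$, and $s_k=0$ otherwise. Let $m=NqB+8q-1$.

In a solution of size $m$, the $Na_i$ edges of the boundary for $a_i$ lie on a single face, because they form a walk whose internal vertices have degree 2. Apart from these edges, all faces together have only $8q-1<N$ sides. So if the weight is nonzero, the numbers $a_i$ belonging to each face sum to $B$.

Conversely, suppose a partition is given. Start with a disc bounded by one loop, and divide it into $q$ faces by $q-1$ further loops at its vertex. Assign one triple to each face. For each $a_i$ in the triple, make a hole of length $Na_i$ in that face and join it to the original vertex by one edge. This vertex then has $2(q-1)+3q=5q-2$ inner edge ends. The result is a solution of genus 0, size $m$ and weight 1. □
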